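\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, upgreek, hyperref}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\Linf}{\L_{\kappa^+ \kappa}}
\newcommand{\bN}{\boldsymbol{{\rm N}}}
\newcommand{\pre}[2]{{}^{#1} #2}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\Br}{\mathsf{Br}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

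\title[Embeddability on uncountable trees]{A short proof of the invariant universality \\ of embeddability on uncountable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motto Ros proved that, for \( \kappa \) weakly compact, every analytic quasi-order on a standard Borel \( \kappa \)-space is classwise Borel isomorphic to embeddability on the \( \kappa \)-sized models of an \( \Linf \)-sentence whose models are trees. Calderoni, Mildenberger and Motto Ros extended this to all uncountable \( \kappa = \kappa^{<\kappa} \). We give a short proof of the extended theorem, which moreover uses only well-founded trees. It needs no normal form for analytic quasi-orders, and quotes only two textbook facts on stationary sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary explanation of the fact that embeddability between uncountable trees can imitate any analytic quasi-order.

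For countable structures, Louveau and Rosendal~\cite{LR} showed that every analytic quasi-order is Borel reducible to the embeddability relation \( \sqsubseteq \) on graphs. Friedman and Motto Ros~\cite{FMR} then showed that it is even Borel bi-reducible with \( \sqsubseteq \) on the models of a suitable infinitary sentence. Motto Ros~\cite[Theorem 1.1]{MR} obtained the corresponding result for generalized trees whose size is a weakly compact cardinal \( \kappa \), and the hypothesis was weakened to \( \kappa^{<\kappa} = \kappa > \omega \) by Calderoni, Mildenberger and Motto Ros~\cite{CMM}. We prove the following form of their theorem; the terminology is recalled in Section~\ref{secnotation}.

\begin{theorem}\label{thmmain}
Let \( \kappa \) be an uncountable cardinal with \( \kappa^{<\kappa} = \kappa \), and let \( R \) be an analytic quasi-order on a standard Borel \( \kappa \)-space. There is an \( \Linf \)-sentence \( \upvarphi \), all of whose models are well-founded trees of size \( \kappa \), such that \( R \) is classwise Borel isomorphic to (hence Borel bi-reducible with) \( {\sqsubseteq} \restriction \Mod^\kappa_\upvarphi \).
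\end{theorem}

In the language of~\cite{MR}, embeddability on trees of size \( \kappa \) is \emph{strongly invariantly universal}. A weakly compact cardinal is inaccessible and therefore satisfies \( \kappa^{<\kappa} = \kappa \), so Theorem~\ref{thmmain} contains the main theorem of~\cite{MR}. It has the usual immediate consequence.

\begin{corollary}
For \( \kappa \) as above, every analytic quasi-order is Borel reducible to embeddability on trees of size \( \kappa \), and every analytic equivalence relation is Borel reducible to bi-embeddability on such trees.
\end{corollary}

The proof in~\cite{MR} puts \( R \) in a normal form, reduces it to an auxiliary quasi-order \( \leq_{\max} \), and codes the latter into trees by means of three kinds of labels, two of which rely on Baumgartner's families of mutually non-embeddable linear orders~\cite{Bau}. It then describes these trees by eleven axioms and concludes with a compactness argument. The proof in~\cite{CMM} follows the same plan, with modified codings and a new argument for the last part.

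Our proof attaches to each point \( x \) three trees \( P_x \subseteq G_x \subseteq W_x \).
\begin{enumerate}[(1)]
\item The points of \( P_x \) are approximations to finite chains \( x_0 \mathrel{R} \dotsb \mathrel{R} x_n = x \), together with their witnesses. A witness for \( x \mathrel{R} y \) embeds \( P_x \) into \( P_y \) by prolonging chains. This replaces the normal form and \( \leq_{\max} \).
\item The tree \( G_x \) adds labels, all of one kind, which record where each chain begins. This already gives a reduction of \( R \) to \( \sqsubseteq \).
\item The tree \( W_x \) adds to every point of \( G_x \) well-ordered ``twigs'' of unboundedly many lengths, no length being used twice. Since a short twig fits into a long one, embeddability is unaffected. But now \emph{every} point is definable, so the sentence \( \upvarphi \) merely has to list the atomic diagram.
\end{enumerate}
Step~(3) is where most of the saving occurs: the sentence \( \upvarphi \) does not need to analyze the shape of the labels at all.

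Several ingredients have earlier sources. Closing a tree representation of \( R \) under composition is the idea behind the normal form of~\cite{LR}. Step~(1) performs this closure freely, and Lemma~\ref{lempaths} is in essence the argument of the Yoneda lemma. Labels standing on stems are used in~\cite{MR}. The trees in Lemma~\ref{lemcrowns} are the classical ladder trees of Shelah~\cite[Chapter VIII]{She}, closely related to the orders of~\cite{Bau}. Markers which distinguish points without obstructing embeddings appear in~\cite{FMR} and~\cite{MR}, and in~\cite{MR} they are used to name some of the points by formulas. Those markers require embeddings to respect a numbering of the points, whereas twigs impose no condition and can be put everywhere.

Section~\ref{secnotation} fixes notation. The trees \( P_x \) are treated in Section~\ref{secpaths}, the labels in Section~\ref{seclabels}, and the trees \( G_x \) in Section~\ref{seccomplete}. Section~\ref{secmain} introduces \( W_x \) and proves Theorem~\ref{thmmain}, and Section~\ref{secquestions} raises two questions.

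\section{Notation and preliminaries}\label{secnotation}

We work in \( \mathsf{ZFC} \). From now on \( \kappa \) is an uncountable cardinal with \( \kappa^{<\kappa} = \kappa \); in particular it is regular. We quote two results, due respectively to Fodor and Solovay (see~\cite[Theorems 8.7 and 8.10]{Jech}).

\begin{fact}\label{factstationary}
Let \( S \subseteq \kappa \) be stationary.
\begin{enumerate}[(a)]
\item If \( r \colon S \to \kappa \) satisfies \( r(\delta) < \delta \) for all \( \delta \in S \), then \( r \) is constant on a stationary set.
\item \( S \) is the union of \( \kappa \) pairwise disjoint stationary sets.
\end{enumerate}
\end{fact}

\subsection{Trees}
A \emph{(generalized) tree} is a partial order \( \preceq \) in which the predecessors of each point form a chain; no root is required. All trees constructed below are well-founded, and the \emph{height} \( \hgt(a) \) of a point \( a \) is the order type of its set of strict predecessors. An \emph{embedding} is an injection \( j \) such that \( a \preceq b \iff j(a) \preceq j(b) \), and \( G \sqsubseteq H \) means that \( G \) embeds into \( H \). Embeddings preserve incomparability and satisfy \( \hgt(j(a)) \geq \hgt(a) \).

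To \emph{attach} a tree \( H \) at a point \( a \) of a tree \( G \) is to add a disjoint copy of \( H \), whose points lie above \( a \) and its predecessors and are incomparable with the rest of \( G \). When several trees are attached at once, points from different copies are incomparable.

\subsection{Spaces and models}
The space \( \pre{\kappa}{\kappa} \) has as a basis the \( \kappa \) clopen sets \( \bN_u = \set{x}{u \subseteq x} \), for \( u \in \pre{<\kappa}{\kappa} \). Finite products carry the product topology. The \emph{Borel} sets of a space are generated from the open sets by complements and unions of size \( \leq \kappa \), and a map is Borel if preimages of open sets are Borel. A \emph{standard Borel \( \kappa \)-space} is a space with a basis of size \( \leq \kappa \) which is Borel isomorphic to a Borel subset of \( \pre{\kappa}{\kappa} \). A subset of such a space is \emph{analytic} if it is a continuous image of a closed subset of \( \pre{\kappa}{\kappa} \). A quasi-order on \( X \) is analytic if it is an analytic subset of \( X \times X \).

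Let \( \L = \{ \preceq \} \). The logic \( \Linf \) allows conjunctions and disjunctions of size \( \leq \kappa \) and quantification over \( <\kappa \) variables, each formula having \( <\kappa \) free variables. The \( \L \)-structures with domain \( \kappa \) form the space \( \Mod^\kappa_\L = \pre{\kappa \times \kappa}{2} \), in which a basic open set prescribes \( \preceq \) on \( \alpha \times \alpha \) for some \( \alpha < \kappa \). For an \( \Linf \)-sentence \( \uppsi \), the set \( \Mod^\kappa_\uppsi \subseteq \Mod^\kappa_\L \) of its models is Borel. This follows by induction on formulas with parameters from \( \kappa \), because an existential quantifier amounts to a union over at most \( \kappa^{<\kappa} = \kappa \) tuples.

\subsection{Analytic quasi-orders}
A \emph{reduction} of a quasi-order \( R \) to a quasi-order \( S \) is a map \( f \) with \( x \mathrel{R} y \iff f(x) \mathrel{S} f(y) \). The two are \emph{Borel bi-reducible} if there are Borel reductions in both directions. They are \emph{classwise Borel isomorphic} if these reductions can be chosen to induce mutually inverse maps between the quotients by \( R \cap R^{-1} \) and \( S \cap S^{-1} \).

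The following representation is standard; we include the proof for completeness.

\begin{lemma}\label{lemrepresentation}
Every analytic quasi-order on a standard Borel \( \kappa \)-space is carried by a Borel isomorphism to a quasi-order \( R \) on a Borel set \( B \subseteq \pre{\kappa}{\kappa} \) of the following form. There is a set \( T \subseteq \bigcup_{\alpha<\kappa} (\pre{\alpha}{\kappa})^3 \), closed under coordinatewise restriction, such that for all \( x,y \in \pre{\kappa}{\kappa} \)
\begin{equation}\label{eqT}
x \mathrel{R} y \iff \exists \xi \in \pre{\kappa}{\kappa} \; \forall \alpha < \kappa \; (x \restriction \alpha, y \restriction \alpha, \xi \restriction \alpha) \in T .
\end{equation}
\end{lemma}

\begin{proof}
A bijection between \( \kappa \times \kappa \) and \( \kappa \) lets each \( \xi \in \pre{\kappa}{\kappa} \) code a sequence \( \seq{(\xi)_\alpha}{\alpha<\kappa} \) of elements of \( \pre{\kappa}{\kappa} \), and each map \( \xi \mapsto (\xi)_\alpha \) is continuous. Let \( Y = (\pre{\kappa}{\kappa})^3 \). If \( A_\alpha \subseteq Y \) is the projection of a closed set \( K_\alpha \subseteq Y \times \pre{\kappa}{\kappa} \) for each \( \alpha < \kappa \), then \( \bigcap_\alpha A_\alpha \) and \( \bigcup_\alpha A_\alpha \) are the projections of the closed sets
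\[
\set{(a,\xi)}{\forall \alpha \; (a,(\xi)_\alpha) \in K_\alpha}
\quad \text{and} \quad
\set{(a,\xi)}{(a,(\xi)_1) \in K_{(\xi)_0(0)}} .
\]
Since open sets are unions of \( \leq \kappa \) closed sets, every Borel subset of \( Y \) is such a projection.

Now transfer the given quasi-order to a Borel set \( B \subseteq \pre{\kappa}{\kappa} \) and call the result \( R \). Then \( R = \set{(h_0(z),h_1(z))}{z \in F} \) for a closed \( F \subseteq \pre{\kappa}{\kappa} \) and Borel maps \( h_0, h_1 \colon F \to \pre{\kappa}{\kappa} \). The set of \( (h_0(z),h_1(z),z) \) with \( z \in F \) is Borel, since \( x = h_i(z) \) means that \( x \in \bN_u \iff h_i(z) \in \bN_u \) for all \( u \). So it is the projection of a closed set. Coding \( z \) and the new witness into one sequence, we get a closed \( K \subseteq Y \) whose projection on the first two coordinates is \( R \). Let \( T \) consist of the restrictions of the triples in \( K \) to ordinals \( \alpha < \kappa \).
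\end{proof}

\emph{We fix \( R \), \( B \) and \( T \) as in Lemma~\ref{lemrepresentation}.} It suffices to prove Theorem~\ref{thmmain} for this \( R \).

\section{The tree of paths}\label{secpaths}

\begin{definition}
A \emph{path of level \( \alpha < \kappa \)} is a finite sequence
\[
p = \langle u_0, s_1, u_1, \dotsc, s_n, u_n \rangle \qquad (n \geq 0)
\]
of elements of \( \pre{\alpha}{\kappa} \) such that \( (u_{k-1},u_k,s_k) \in T \) for \( 1 \leq k \leq n \). We write \( \first(p) = u_0 \) and \( \last(p) = u_n \). Let \( P \) be the set of all paths, where \( p \preceq q \) if \( p \) and \( q \) have the same number of entries and each entry of \( p \) is an initial segment of the corresponding entry of \( q \). For \( x \in \pre{\kappa}{\kappa} \) let
\[
P_x = \set{p \in P}{\last(p) \subseteq x} .
\]
\end{definition}

The predecessors of a path are its entrywise restrictions. Thus \( P \) is a well-founded tree of size \( \kappa \) in which height equals level. Each \( P_x \) is downward closed and contains the chain of one-entry paths \( \langle x \restriction \alpha \rangle \), \( \alpha < \kappa \).

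\begin{lemma}\label{lempaths}
For \( x,y \in B \) the following are equivalent:
\begin{enumerate}[i)]
\item \( x \mathrel{R} y \);
\item there is an embedding \( j \colon P_x \to P_y \) with \( \first(j(p)) = \first(p) \) for all \( p \);
\item there is an increasing sequence \( \seq{q_\alpha}{\alpha<\kappa} \) in \( P_y \) with \( \first(q_\alpha) = x \restriction \alpha \) for all \( \alpha \).
\end{enumerate}
\end{lemma}

\begin{proof}
i) \( \Rightarrow \) ii). Take \( \xi \) as in~\eqref{eqT}. If \( p \in P_x \) has level \( \alpha \), then \( \last(p) = x \restriction \alpha \), so \( j(p) = p {}^\smallfrown \langle \xi \restriction \alpha, y \restriction \alpha \rangle \) is a path in \( P_y \). Clearly \( p \preceq p' \iff j(p) \preceq j(p') \).

ii) \( \Rightarrow \) iii). Let \( q_\alpha = j(\langle x \restriction \alpha \rangle) \).

iii) \( \Rightarrow \) i). The \( q_\alpha \) all have the same number of entries, and \( q_\alpha \) has level \( \alpha \). Their entrywise union is therefore a sequence \( \langle x_0, \xi_1, x_1, \dotsc, \xi_n, x_n \rangle \) of elements of \( \pre{\kappa}{\kappa} \) with \( x_0 = x \) and \( x_n = y \). By~\eqref{eqT}, \( \xi_k \) witnesses \( x_{k-1} \mathrel{R} x_k \). As \( R \) is reflexive and transitive, \( x \mathrel{R} y \).
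\end{proof}

\section{Labels}\label{seclabels}

We next need a way to make embeddings respect the map \( \first \). The ordinals \( \delta < \kappa \) of cofinality \( \omega \) form a stationary set. For each of them choose a strictly increasing sequence \( \eta_\delta \in \pre{\omega}{\delta} \) with supremum \( \delta \). By Fact~\ref{factstationary}(b), choose pairwise disjoint stationary sets \( S_u \) of such ordinals, indexed by \( u \in \pre{<\kappa}{\kappa} \).

\begin{definition}
The \emph{crown} \( C_u \) is the tree \( \pre{<\omega}{\kappa} \cup \set{\eta_\delta}{\delta \in S_u} \), ordered by inclusion. The \emph{label} \( L_u \) consists of a chain of order type \( \kappa \), its \emph{stem}, and a copy of \( C_u \) lying above the whole stem.
\end{definition}

\begin{lemma}\label{lemcrowns}
If \( C_u \sqsubseteq C_{u'} \), then \( u = u' \).
\end{lemma}

\begin{proof}
Suppose that \( j \colon C_u \to C_{u'} \) is an embedding and \( u \neq u' \). The finite sequences are exactly the non-maximal points of a crown, so \( j \) maps \( \pre{<\omega}{\kappa} \) into itself. Since \( j \) does not lower heights, there is an injection \( r \colon S_u \to S_{u'} \) such that
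\[
\eta_{r(\delta)} = j(\eta_\delta) = \bigcup\nolimits_{n<\omega} j(\eta_\delta \restriction n) \qquad (\delta \in S_u).
\]
The set \( D \) of all \( \delta < \kappa \) such that \( j \) maps \( \pre{<\omega}{\delta} \) into itself is closed and unbounded. For \( \delta \in S_u \cap D \), all values of \( \eta_{r(\delta)} \) are below \( \delta \), so \( r(\delta) \leq \delta \). Also \( r(\delta) \neq \delta \), since \( S_u \cap S_{u'} = \emptyset \). By Fact~\ref{factstationary}(a), \( r \) is not injective, a contradiction.
\end{proof}

\section{Completeness on well-founded trees}\label{seccomplete}

\begin{definition}
Let \( G \) be obtained from \( P \) by attaching \( L_{\first(p)} \) at each path \( p \). The copy of \( C_{\first(p)} \) in this label is the \emph{crown of \( p \)}. Let \( G_x \subseteq G \) consist of \( P_x \) and the labels attached at its points.
\end{definition}

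The tree \( G \) is well-founded and has size \( \kappa \), and each \( G_x \) is downward closed in it. Two properties are clear from the definition.
\begin{enumerate}[(A)]
\item A point has height \( \geq \kappa \) if and only if it lies in a crown.
\item Let \( q \neq q' \) be paths. If a point \( a \) lies below a point of the crown of \( q \) and below a point of the crown of \( q' \), then \( a \) is a path with \( a \preceq q \) and \( a \preceq q' \).
\end{enumerate}

\begin{theorem}\label{thmcomplete}
For all \( x,y \in B \), \( x \mathrel{R} y \iff G_x \sqsubseteq G_y \).
\end{theorem}

\begin{proof}
If \( x \mathrel{R} y \), take \( j \) as in Lemma~\ref{lempaths}~ii). The labels at \( p \) and at \( j(p) \) are copies of the same tree, so \( j \) extends to an embedding of \( G_x \) into \( G_y \).

Conversely, let \( j \colon G_x \to G_y \) be an embedding, and put \( p_\alpha = \langle x \restriction \alpha \rangle \). By~(A), the least point of the crown of \( p_\alpha \) is sent into the crown of some \( q_\alpha \in P_y \). Crowns are upward closed, so the whole crown of \( p_\alpha \) is sent there. Lemma~\ref{lemcrowns} gives \( \first(q_\alpha) = x \restriction \alpha \), and in particular \( \hgt(q_\alpha) = \alpha \).

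Let \( \alpha < \beta < \kappa \). As \( p_\alpha \) lies below the crowns of both \( p_\alpha \) and \( p_\beta \), property~(B) shows that \( j(p_\alpha) \preceq q_\alpha \) and \( j(p_\alpha) \preceq q_\beta \). But \( \hgt(j(p_\alpha)) \geq \alpha = \hgt(q_\alpha) \), whence \( q_\alpha = j(p_\alpha) \preceq q_\beta \). Thus Lemma~\ref{lempaths}~iii) holds, and \( x \mathrel{R} y \).
\end{proof}

\section{The main result: strong invariant universality}\label{secmain}

Fix a map \( \pi \colon \kappa \setminus \{0\} \to G \) such that \( \pi^{-1}(a) \) has size \( \kappa \) for every \( a \in G \).

\begin{definition}
For \( 0 < \gamma < \kappa \), the \emph{twig of length \( \gamma \)} is the chain \( \set{(\gamma,i)}{i<\gamma} \), ordered by \( i \). Let \( W \) be obtained from \( G \) by attaching the twig of length \( \gamma \) at \( \pi(\gamma) \), for each \( \gamma \). Let \( W_x \subseteq W \) consist of \( G_x \) and the twigs attached at its points.
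\end{definition}

The trees \( W \) and \( W_x \) are well-founded and have size \( \kappa \). For \( w \in W \) let \( e(w) = \last(p) \), where \( p \) is the largest path with \( p \preceq w \). Then
\begin{equation}\label{eqWx}
W_x = \set{w \in W}{e(w) \subseteq x} .
\end{equation}
Call a point \emph{branching} if there are two incomparable points above it. Every point of \( G_x \) carries many twigs, and above a point of a twig there are only points of that twig. Hence \emph{the branching points of \( W_x \) are exactly the points of \( G_x \)}.

\begin{lemma}\label{lemtwigs}
For all \( x,y \in \pre{\kappa}{\kappa} \), \( G_x \sqsubseteq G_y \iff W_x \sqsubseteq W_y \).
\end{lemma}

\begin{proof}
An embedding of \( W_x \) into \( W_y \) sends branching points to branching points, so it restricts to an embedding of \( G_x \) into \( G_y \). Conversely, let \( j \colon G_x \to G_y \) be an embedding. Whenever \( \pi(\gamma) = a \in G_x \), let \( \gamma' \) be the \( \gamma \)-th element of \( \pi^{-1}(j(a)) \) in increasing order. Then \( \gamma' \geq \gamma \), and \( \gamma \mapsto \gamma' \) is injective. Setting \( j(\gamma,i) = (\gamma',i) \) extends \( j \) to an embedding of \( W_x \) into \( W_y \).
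\end{proof}

\begin{lemma}\label{lemnames}
For each \( w \in W \) there is an \( \Linf \)-formula \( \uptheta_w(v) \) such that for all \( x \in \pre{\kappa}{\kappa} \) and \( a \in W_x \),
\[
W_x \vDash \uptheta_w[a] \iff a = w .
\]
\end{lemma}

\begin{proof}
Let \( \Br(t) \) be a first order formula saying that \( t \) is branching. For a point \( (\gamma,i) \) of a twig, let \( \uptheta_{(\gamma,i)}(v) \) be
\begin{multline*}
\exists \seq{z_k}{k<\gamma} \Big[ v = z_i \wedge \bigwedge\nolimits_{k<l<\gamma} z_k \prec z_l \wedge {} \\
\forall t \, \Big( \big( \neg \Br(t) \wedge (t \preceq v \vee v \preceq t) \big) \Leftrightarrow \bigvee\nolimits_{k<\gamma} t = z_k \Big) \Big] .
\end{multline*}
This says that \( v \) is not branching, and that the non-branching points comparable with \( v \) form a chain of type \( \gamma \) whose \( i \)-th element is \( v \). In \( W_x \), it means that \( v \) is the \( i \)-th point of a twig of length \( \gamma \), and \( W \) has only one such twig.

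For \( w \in G \), choose \( \gamma \) with \( \pi(\gamma) = w \) and let \( \uptheta_w(v) \) be
\[
\exists z \, \big[ \uptheta_{(\gamma,0)}(z) \wedge \forall t \, ( t \prec z \Leftrightarrow t \preceq v ) \big] .
\]
This works because \( w \) is the immediate predecessor of \( (\gamma,0) \), and \( w \in W_x \) if and only if \( (\gamma,0) \in W_x \).
\end{proof}

For \( u \in \pre{<\kappa}{\kappa} \) let \( \upsigma_u \) be the sentence \( \exists v \, \uptheta_{\langle u \rangle}(v) \), where \( \langle u \rangle \) is the one-entry path. Then
\begin{equation}\label{eqsigma}
W_x \vDash \upsigma_u \iff x \in \bN_u .
\end{equation}
The set \( B \) is built from the sets \( \bN_u \) by complements and unions of size \( \leq \kappa \). Applying the corresponding negations and disjunctions to the \( \upsigma_u \), we obtain an \( \Linf \)-sentence \( \upsigma_B \) such that
\begin{equation}\label{eqsigmaB}
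W_x \vDash \upsigma_B \iff x \in B .
\end{equation}

For \( w,w' \in W \), let \( \uptau_{w,w'}(v,v') \) be the conjunction of those formulas among \( v = v' \), \( v \neq v' \), \( v \preceq v' \), \( v \not\preceq v' \) which hold of \( (w,w') \) in \( W \). Let \( \Uppsi \) be the conjunction of the following four sentences, where \( u \perp u' \) means that \( u,u' \in \pre{<\kappa}{\kappa} \) are incomparable under inclusion:
\begin{gather}
\Big( \bigwedge\nolimits_{\alpha<\kappa} \bigvee\nolimits_{u \in \pre{\alpha}{\kappa}} \upsigma_u \Big) \wedge \bigwedge\nolimits_{u \perp u'} \neg (\upsigma_u \wedge \upsigma_{u'}), \tag{\( \Upphi_0 \)} \\
\bigwedge\nolimits_{w \in W} \big( (\exists v \, \uptheta_w(v)) \Leftrightarrow \upsigma_{e(w)} \big), \tag{\( \Upphi_1 \)} \\
\bigwedge\nolimits_{w,w' \in W} \forall v \, \forall v' \, \big( \uptheta_w(v) \wedge \uptheta_{w'}(v') \Rightarrow \uptau_{w,w'}(v,v') \big), \tag{\( \Upphi_2 \)} \\
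\forall v \bigvee\nolimits_{w \in W} \uptheta_w(v). \tag{\( \Upphi_3 \)}
\end{gather}
All index sets have size \( \leq \kappa \), so \( \Uppsi \) is an \( \Linf \)-sentence.

\begin{proposition}\label{propaxioms}
An \( \L \)-structure \( M \) satisfies \( \Uppsi \) if and only if \( M \cong W_x \) for some \( x \in \pre{\kappa}{\kappa} \).
\end{proposition}

\begin{proof}
Each \( W_x \) satisfies \( \Uppsi \), by Lemma~\ref{lemnames}, \eqref{eqWx} and~\eqref{eqsigma}. Suppose \( M \vDash \Uppsi \). By \( \Upphi_0 \), the set \( \set{u}{M \vDash \upsigma_u} \) is a chain with one element of each length \( \alpha < \kappa \), so it equals \( \set{x \restriction \alpha}{\alpha<\kappa} \) for some \( x \). By \( \Upphi_1 \) and~\eqref{eqWx}, the formula \( \uptheta_w \) is satisfied by some \( a_w \in M \) exactly when \( w \in W_x \). By \( \Upphi_2 \), the element \( a_w \) is unique and \( w \mapsto a_w \) embeds \( W_x \) into \( M \). By \( \Upphi_3 \), this embedding is onto.
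\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let \( \upvarphi \) be \( \Uppsi \wedge \upsigma_B \). By Proposition~\ref{propaxioms} and~\eqref{eqsigmaB}, the models of \( \upvarphi \) are exactly the isomorphic copies of the trees \( W_x \) with \( x \in B \). In particular, they are well-founded trees of size \( \kappa \).

For \( M \in \Mod^\kappa_\upvarphi \), let \( g(M) \) be the \( x \in B \) such that \( M \cong W_x \). By~\eqref{eqsigma} this \( x \) is unique, and \( g^{-1}(\bN_u) = \Mod^\kappa_{\upvarphi \wedge \upsigma_u} \). So \( g \) is Borel.

In the other direction, fix a well-ordering of \( W \) of type \( \kappa \). For \( x \in B \), let \( f(x) \in \Mod^\kappa_\upvarphi \) be the copy of \( W_x \) obtained by listing its points in this order. To see that \( f \) is continuous, let \( x \in B \) and \( \alpha < \kappa \). By regularity, the first \( \alpha \) points of \( W_x \) lie in an initial segment \( I \) of the well-ordering with \( |I| < \kappa \), and some \( \beta < \kappa \) bounds the lengths of all \( e(w) \) with \( w \in I \). If \( y \in B \) and \( y \restriction \beta = x \restriction \beta \), then \( W_y \cap I = W_x \cap I \) by~\eqref{eqWx}, so \( f(y) \) and \( f(x) \) agree on \( \alpha \times \alpha \).

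By Theorem~\ref{thmcomplete} and Lemma~\ref{lemtwigs}, for \( x,y \in B \) we have
\[
x \mathrel{R} y \iff G_x \sqsubseteq G_y \iff W_x \sqsubseteq W_y .
\]
Hence \( f \) and \( g \) are Borel reductions between \( R \) and \( {\sqsubseteq} \restriction \Mod^\kappa_\upvarphi \). Since \( g(f(x)) = x \) and \( f(g(M)) \cong M \), they induce mutually inverse maps on the quotients.
\end{proof}

\begin{remark}
The maps \( f \) and \( g \) also show that isomorphism on \( \Mod^\kappa_\upvarphi \) is classwise Borel isomorphic to equality on \( B \), as in~\cite{MR}. By Lemma~\ref{lemnames}, all models of \( \upvarphi \) are rigid.
\end{remark}

\section{Open problems}\label{secquestions}

All points of the trees \( W_x \) have height less than \( \kappa + \kappa \). Heights \( \geq \kappa \) are used to prevent a crown from being embedded among the paths, and we do not know whether they can be avoided.

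\begin{question}
Does Theorem~\ref{thmmain} hold for well-founded trees all of whose points have height less than \( \kappa \)?
\end{question}

Motto Ros~\cite{MR} asked whether embeddability on linear orders of size \( \kappa \) is complete for analytic quasi-orders. Hyttinen, Kulikov and Moreno~\cite{HKM} gave a positive answer for weakly ineffable \( \kappa \), and under \( \mathsf{V=L} \) for regular \( \kappa > \omega \) other than successors of cardinals of cofinality \( \omega \). Our twigs depend on incomparability, which suggests the following.

\begin{question}
If embeddability on linear orders of size \( \kappa \) is complete for analytic quasi-orders, must it be strongly invariantly universal?
\end{question}

\end{document}
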